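# A short proof of the Cassier–Milton bounds on broadband passive cloaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cassier and Milton proved that a passive quasi-static cloak cannot hide a dielectric object on a frequency band, and they gave quantitative bounds in the lossy and lossless cases. We derive both bounds from one linear identity, which is Cauchy's theorem on a half-annulus. This needs no theory of Herglotz or Stieltjes functions. The same contour argument gives their Herglotz representation, their general sum-rule bounds and the optimality of Dirac measures. One energy identity transfers these results to the polarizability tensor. We also show that the constant 1/4 in the lossy bound is optimal for every object.

## 1. The results to be proved

Write $\mathbb H=\{z:\operatorname{Im}z>0\}$, and let $\overline{\mathbb H}$ be its closure in $\mathbb C$. As in [1], consider functions $f:\overline{\mathbb H}\to\mathbb C$ with these properties:

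- **H1.** $f$ is continuous on $\overline{\mathbb H}$ and holomorphic in $\mathbb H$.
- **H2.** $f(\omega)\to f_\infty>0$ as $\omega\to\infty$ in $\overline{\mathbb H}$.
- **H3.** $f(-\bar\omega)=\overline{f(\omega)}$.
- **H4.** $\operatorname{Im}f(\omega)\ge0$ for $\omega\ge0$.

Put
$$v(z)=z\,f(\sqrt z),\qquad 0\le\arg\sqrt z<\pi .$$
A *Herglotz function* is a holomorphic function on $\mathbb H$ with nonnegative imaginary part. Fix a band $0<\omega_-<\omega_+$ and set $[a,b]=[\omega_-^2,\omega_+^2]$.

**Theorem 1 (Cassier–Milton).** *Assume H1–H4, and let $\Delta>0$.*

*(i) Lossy bound.*
$$\max_{\omega_-\le\omega\le\omega_+}\omega^2|f(\omega)|\ \ge\ \tfrac14(\omega_+^2-\omega_-^2)f_\infty .$$

*(ii) Transparency bound. If $f$ is real on the band, then $\omega^2(f(\omega)-f_\infty)$ is nondecreasing there.*

*(iii) The function $v$ is Herglotz, holomorphic off $[0,\infty)$, and negative on $(-\infty,0)$. Its Nevanlinna representation has linear coefficient $f_\infty$ and a measure supported in $[0,\infty)$. Also $f(0)\ge f_\infty$.*

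*(iv) For a Borel probability measure $m$ on $[-\Delta,\Delta]$, put*
$$S(m)=\lim_{y\downarrow0}\frac1\pi\int_a^b\operatorname{Im}\int\frac{dm(\xi)}{\xi-v(x+iy)}\,dx .$$
*Then*
$$S(m)\le\frac1{f_\infty}-\frac{m(\{0\})}{f(0)},\qquad \sup_m S(m)=\sup_{|\xi|\le\Delta}S(\delta_\xi).$$

*(v) The set $\{x\in\mathbb R:|v(x)|\le\Delta\}$ has length at most $4\Delta/f_\infty$.*

### The cloaking problem

We use units in which the vacuum permittivity is 1. The dot product on $\mathbb C^3$ is bilinear.

The device occupies a bounded open set $\Omega\subset\mathbb R^3$. The object is a measurable set $B\subset\Omega$ of volume $|B|>0$, and the cloak is $\Omega\setminus B$. The permittivity is the matrix $\varepsilon(x,\omega)=I+\chi(x,\omega)$. Here $\chi=0$ outside $\Omega$, and $\chi=\kappa I$ on $B$ for a constant $\kappa>0$. Set $\chi(\cdot,\infty)=\kappa1_BI$. We assume:

- **C1.** For a.e. $x$ in the cloak, $\chi(x,\cdot)$ is continuous on $\overline{\mathbb H}$, holomorphic in $\mathbb H$, and tends to $0$ at infinity.
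- **C2.** For a.e. $x$, we have $\chi(x,-\bar\omega)=\overline{\chi(x,\omega)}$, and $\operatorname{Im}(\chi(x,\omega)\xi\cdot\bar\xi)\ge0$ for $\omega\ge0$ and $\xi\in\mathbb C^3$.
- **C3.** $M:=\sup_\omega\|\chi(\cdot,\omega)\|_{L^\infty}<\infty$.
- **C4.** For each $\omega$ there is $\delta>0$ such that $|\int\varepsilon u\cdot\bar u|\ge\delta\|u\|_2^2$ for all gradient fields $u\in L^2(\mathbb R^3;\mathbb C^3)$. Each point of $\mathbb R\cup\{\infty\}$ has a neighbourhood in $\overline{\mathbb H}\cup\{\infty\}$ on which one $\delta$ works.

The cloak is *reciprocal* if $\chi^{\mathsf T}=\chi$. It is *lossless* at a real frequency if $\chi$ is Hermitian there for a.e. $x$.

Conditions C1–C3 are hypotheses $\tilde{\mathrm H}1$–$\tilde{\mathrm H}4$ and $\tilde{\mathrm H}6$ of [1], and reciprocity is $\tilde{\mathrm H}5$. Condition C4 is the integrated form in which [1] uses its coercivity hypothesis $\tilde{\mathrm H}7$. (The sign inside the absolute value in $\tilde{\mathrm H}7$ is understood to be independent of $x$, as the remark following it in [1] makes clear.)

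For an incident field $E_0\in\mathbb C^3$, the potential $V\in H^1_{\rm loc}(\mathbb R^3)$ solves
$$\nabla\cdot(\varepsilon\nabla V)=0,\qquad V=-E_0\cdot x+O(|x|^{-1}).\tag{1}$$
The polarizability tensor $\alpha(\omega)$ is defined by
$$V=-E_0\cdot x+\frac{\alpha(\omega)E_0\cdot x}{4\pi|x|^3}+O(|x|^{-3}).$$

**Theorem 2 (Cassier–Milton).** *Under C1–C4, problem (1) has a unique solution and $\alpha$ is well defined. Let $E_0\ne0$, and suppose that $E_0$ is real or the cloak is reciprocal. Then $f(\omega)=\alpha(\omega)E_0\cdot\overline{E_0}$ satisfies H1–H4, with $f_\infty=\alpha(\infty)E_0\cdot\overline{E_0}$. It is real at every frequency where the cloak is lossless.*

*Hence Theorem 1 applies to $f$, and $\alpha$ cannot vanish on a band. If the cloak is reciprocal and lossless on the band, then $\omega^2(\alpha(\omega)-\alpha(\infty))$ is nondecreasing there in the order of Hermitian matrices.*

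## 2. Previous proofs and what is new

Theorems 1 and 2 collect the main results of [1]. Bounds of type (i) and (v) go back to Gustafsson and Sjöberg [2] and to Bernland, Luger and Gustafsson [3]. Bounds of type (ii), and the use of the variable $\omega^2$, appear in Milton, Eyre and Mantese [4].

The proof in [1] first builds a Stieltjes function by the maximum principle. It then uses the Stieltjes representation theorem to show that $v$ is Herglotz. Next it composes $v$ with a second Herglotz function, computes nontangential asymptotics, and invokes the sum-rule theorem of [3]. Different choices of the second function give (i) and (ii). A second proof of (ii) in [1] uses the Kramers–Kronig relations under an extra integrability assumption. The 2026 paper of Cassier, Milton and Welters [5] proves near-field analogues, again by composition and sum rules (see its §8.2). I know of no simpler published proof of the full result.

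**The new ingredient** is identity (3) below. It is linear in $v$ and uses passivity only on the real axis, where passivity is a hypothesis. It gives both (i) and (ii) directly, so the whole chain just described becomes unnecessary for them. The remaining steps also shorten:

| Step | In [1] | Here |
|---|---|---|
| Herglotz representation | Maximum principle and two representation theorems | One contour integral |
| General bound in (iv) | Sum-rule theorem of [3] | One contour integral and Fatou's lemma |
| Dirac optimality | Composition formula of Christodoulides and Pearson | Bounded convergence |
| Passivity of $\alpha$, positivity of $\alpha(\infty)$, symmetry of $\alpha$ | Far-field flux computation and two cited results | Pairing the field equation with the polarization |

To my knowledge, the averaged bound (4) and the optimality statement in §5 are also new.

Several of the tools are classical. The Joukowski substitution is familiar from Chebyshev's extremal problem. Square-root weights adapted to a band occur in Bode [6], and related extremal problems are treated in [7]. The volume integral equation and its energy identity are standard in scattering theory; see, for example, [8]. The proof of (v) keeps the uniform averaging used in [1, 2].

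Only textbook analysis is used below. From Herglotz theory we quote one consequence of the Stieltjes inversion formula [9]: for a Herglotz function $h$, the limit $\lim_{y\downarrow0}\int_a^b\operatorname{Im}h(x+iy)\,dx$ exists. Its only role is to make $S(m)$ well defined.

## 3. Proof of Theorem 1

By H1–H4, $v$ is holomorphic off $[0,\infty)$, its restriction to $\overline{\mathbb H}$ is continuous, and
$$\frac{v(z)}z\to f_\infty\ \ (z\to\infty),\qquad \operatorname{Im}v\ge0\text{ on }\mathbb R,\qquad \operatorname{Im}v=0\text{ on }(-\infty,0].$$

We use Cauchy's theorem in the following form. Let $D$ be $\mathbb H$ or $\mathbb H\cap\{|z|>1\}$. Suppose that $F$ is continuous on $\overline D$ and holomorphic in $D$, and that $zF(z)\to\lambda\in\mathbb R$ at infinity. Orient $\partial D$ from left to right. Then
$$\lim_{R\to\infty}\operatorname{Im}\int_{\partial D\cap\{|z|\le R\}}F(z)\,dz=-\pi\lambda,\tag{2}$$
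because the integral over the closing semicircle $|z|=R$ tends to $i\pi\lambda$.

### The band identity

Let $c\in\mathbb R$ and $r>0$, and put
$$J(\zeta)=c+\tfrac r2(\zeta+\zeta^{-1}),\qquad D=\mathbb H\cap\{|\zeta|>1\}.$$
Since $\operatorname{Im}J(\zeta)=\frac r2(1-|\zeta|^{-2})\operatorname{Im}\zeta$, the map $J$ sends $D$ into $\mathbb H$ and $\partial D$ into $\mathbb R$.

Apply (2) to $F(\zeta)=v(J(\zeta))/\zeta^2$, for which $\lambda=rf_\infty/2$. The unit semicircle is traversed clockwise and contributes $-i\int_0^\pi v(c+r\cos\theta)e^{-i\theta}d\theta$ to the integral. Therefore
$$\boxed{\ \frac1\pi\operatorname{Re}\int_0^\pi v(c+r\cos\theta)\,e^{-i\theta}\,d\theta=\frac r2f_\infty+\frac1\pi\int_{\mathbb R\setminus[-1,1]}\frac{\operatorname{Im}v(J(t))}{t^2}\,dt\ \ge\ \frac r2f_\infty.\ }\tag{3}$$

**Proof of (i).** Take $[c-r,c+r]=[a,b]$ and bound the integrand on the left of (3) by its modulus:
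$$\frac1\pi\int_0^\pi|v(c+r\cos\theta)|\,d\theta\ \ge\ \frac{b-a}4f_\infty.\tag{4}$$
The maximum of $|v|$ on $[a,b]$ is at least this average. ∎

Note that (4) is stronger than (i), and that its proof does not use passivity inside the band.

**Proof of (ii).** Suppose $v$ is real on a real interval. By Schwarz reflection, its restriction to that interval is differentiable at each interior point $c$. As $r\to0$, the left side of (3) equals
$$\frac1\pi\int_0^\pi\big(v(c)+rv'(c)\cos\theta\big)\cos\theta\,d\theta+o(r)=\frac r2v'(c)+o(r).$$
So $v'(c)\ge f_\infty$. Thus $v(x)-f_\infty x$ is nondecreasing on the interval, including its endpoints by continuity. Take the interval $[a,b]$ and put $x=\omega^2$. ∎

### The remaining statements

**Proof of (iii).** The preceding argument also applies to $(-\infty,0]$. Since $v(0)=0$, it gives $v(x)\le f_\infty x<0$ for $x<0$. Dividing by $x$ and letting $x\uparrow0$ gives $f(0)\ge f_\infty$.

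Fix $w\in\mathbb H$ and write $v(w)=pw+q$ with $p,q$ real, so that $p=\operatorname{Im}v(w)/\operatorname{Im}w$. The function
$$F(z)=\frac{v(z)-pz-q}{(z-w)(z-\bar w)}$$
has a removable singularity at $w$. Apply (2) with $D=\mathbb H$ and $\lambda=f_\infty-p$ to get
$$\frac{\operatorname{Im}v(w)}{\operatorname{Im}w}=f_\infty+\frac1\pi\int_0^\infty\frac{\operatorname{Im}v(t)}{|t-w|^2}\,dt\ \ge\ f_\infty .$$
In particular the integral converges, and $v$ maps $\mathbb H$ into $\mathbb H$. A holomorphic function on $\mathbb H$ is determined by its imaginary part up to a real constant $\beta$. Hence
$$v(w)=f_\infty w+\beta+\frac1\pi\int_0^\infty\Big(\frac1{t-w}-\frac t{1+t^2}\Big)\operatorname{Im}v(t)\,dt,$$
which is the asserted representation. ∎

**Proof of (iv).** For $y>0$ and real $x,\xi$, put
$$\rho_y(x,\xi)=\frac1\pi\operatorname{Im}\frac1{\xi-v(x+iy)}>0 .$$
Apply (2) on $\mathbb H$ to $F(z)=1/(\xi-v(z+iy))$, for which $\lambda=-1/f_\infty$:
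$$\int_{\mathbb R}\rho_y(x,\xi)\,dx=\frac1{f_\infty}.\tag{5}$$
So $S(\delta_\xi)\le1/f_\infty$. Tonelli's theorem and bounded convergence, with the bound supplied by (5), give
$$S(m)=\lim_{y\downarrow0}\int\!\!\int_a^b\rho_y(x,\xi)\,dx\,dm(\xi)=\int S(\delta_\xi)\,dm(\xi).$$
This proves that the two suprema are equal.

It remains to show that $S(\delta_0)\le1/f_\infty-1/f(0)$. For each real $s$, as $y\downarrow0$,
$$y\,\rho_y(ys,0)=\frac1\pi\operatorname{Im}\frac{-1}{(s+i)\,f\big(\sqrt{y(s+i)}\big)}\longrightarrow\frac1{\pi f(0)(1+s^2)} .$$
Since $a>0$, the substitution $x=ys$ and Fatou's lemma give
$$\liminf_{y\downarrow0}\int_{-\infty}^a\rho_y(x,0)\,dx\ge\frac1{f(0)}.$$
Subtracting this from (5) finishes the proof. ∎

**Proof of (v).** For $w\in\mathbb H$, the integral $\int_{-\Delta}^{\Delta}\operatorname{Im}\frac1{\xi-w}\,d\xi$ is the angle that $[-\Delta,\Delta]$ subtends at $w$. By Thales' theorem it exceeds $\pi/2$ when $|w|<\Delta$. Integrating (5) over $\xi\in[-\Delta,\Delta]$ therefore gives
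$$\tfrac12\,\big|\{x:|v(x+iy)|<\Delta\}\big|\le 2\Delta/f_\infty .$$
By continuity of $v$ and Fatou's lemma, the same holds at $y=0$. Apply this with $\Delta'>\Delta$ in place of $\Delta$, and let $\Delta'\downarrow\Delta$. ∎

## 4. Proof of Theorem 2

**The field equation.** Let $\Gamma$ be the Fourier multiplier $kk^{\mathsf T}/|k|^2$. It is the orthogonal projection of $L^2(\mathbb R^3;\mathbb C^3)$ onto the space $G$ of gradient fields, and it commutes with complex conjugation. If $P\in L^2$ vanishes outside $\Omega$, its dipole potential
$$W_P(x)=\int\frac{P(y)\cdot(x-y)}{4\pi|x-y|^3}\,dy=\frac{x\cdot\int P}{4\pi|x|^3}+O(|x|^{-3})$$
satisfies $\nabla W_P=\Gamma P$ and $\nabla^2W_P=\nabla\cdot P$, as one sees by Fourier transformation.

Put $E=-\nabla V$ and $P=\chi E$. The equation in (1) reads $\nabla^2V=\nabla\cdot P$. By Liouville's theorem, (1) is equivalent to $V=-E_0\cdot x+W_P$. Thus solving (1) amounts to solving the first equation below, and the second identifies $\alpha$:
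$$E+\Gamma\chi E=E_0,\qquad \alpha E_0=\int P .\tag{6}$$

Write $E=E_0+u$ with $u\in G$. The first equation becomes
$$Au=-\Gamma\chi E_0,\qquad A=(I+\Gamma\chi)|_G .$$
Since $\langle Au,u\rangle=\int\varepsilon u\cdot\bar u$, C4 and the Lax–Milgram lemma show that $A$ is invertible, with $\|A^{-1}\|\le1/\delta$. So the solution exists, is unique, and is linear in $E_0$.

**Passivity and positivity.** By (6), $E_0=E+\Gamma P$. Pairing this with $P$ gives
$$f(\omega)=\int P\cdot\overline{E_0}=\int\chi E\cdot\overline E+\|\Gamma P\|_2^2 .\tag{7}$$
The last term is real. Hence C2 gives H4, and $f$ is real wherever the cloak is lossless. At $\omega=\infty$, (7) and pointwise minimization over $E$ give
$$f(\infty)\ge\int_B\big(\kappa|E|^2+|E_0-E|^2\big)\ge\frac{\kappa}{1+\kappa}\,|B|\,|E_0|^2>0 .\tag{8}$$

**Symmetry.** Conjugating (6) and using C2 and uniqueness gives $\alpha(-\bar\omega)=\overline{\alpha(\omega)}$. This proves H3 for real $E_0$.

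If $\tilde E$ and $\tilde P$ correspond to a second incident field $\tilde E_0$, then
$$\alpha E_0\cdot\tilde E_0=\int\chi E\cdot\tilde E+\int\Gamma P\cdot\Gamma\tilde P .$$
For a reciprocal cloak the right side is symmetric in the two fields. So $\alpha^{\mathsf T}=\alpha$, and H3 holds for complex $E_0$ too.

**Regularity.** By continuity in $\omega$, the bound $|\chi|\le M$ holds for all $\omega$ off a single null set of $x$. By Cauchy's estimates, the $n$th Taylor coefficient of $\chi(x,\cdot)$ at $\omega\in\mathbb H$ has norm at most $M(\operatorname{Im}\omega)^{-n}$. So $\omega\mapsto\chi(\cdot,\omega)$ is holomorphic with values in $L^\infty$. Hence $A$, $A^{-1}$, $u$ and $\alpha$ are holomorphic in $\mathbb H$.

Now let $\omega'\to\omega\in\mathbb R\cup\{\infty\}$, and mark quantities at $\omega'$ with a prime. Subtracting the two field equations gives
$$A'(E'-E)=-\Gamma(\chi'-\chi)E .\tag{9}$$
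By C1, C3 and dominated convergence, $(\chi'-\chi)E\to0$ in $L^2$. By C4, $\|(A')^{-1}\|$ stays bounded, so $\|E'-E\|_2\to0$. Therefore
$$(\alpha'-\alpha)E_0=\int_\Omega\chi'(E'-E)+\int_\Omega(\chi'-\chi)E\longrightarrow0 .$$
Together with (8), this proves H1 and H2.

Theorem 1(i) now shows that $\alpha$ cannot vanish on the band. The matrix statement is Theorem 1(ii) applied to every nonzero $E_0\in\mathbb C^3$. ∎

## 5. The constant 1/4 is optimal

This section is not needed for the proofs above. Note that $f_\infty$ does not depend on the cloak.

**Proposition 3.** *Fix the object, the band and $E_0\ne0$. Over all reciprocal cloaks satisfying C1–C4, with no restriction on the size of $\Omega$,*
$$\inf\ \max_{\omega_-\le\omega\le\omega_+}\omega^2|f(\omega)|=\tfrac14(\omega_+^2-\omega_-^2)f_\infty .$$

*Proof.* Theorems 1 and 2 give "$\ge$". For the converse, normalize $|E_0|=1$ and take $[c-r,c+r]=[a,b]$. Let $\zeta(z)$ be the inverse of the conformal map $J:\{|\zeta|>1\}\to\mathbb C\setminus[a,b]$, extended continuously to $[a,b]$ from above. Put
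$$\varphi(\omega)=\frac{rf_\infty}{2}\,\frac{\zeta(\omega^2)}{\omega^2}.$$
In $\mathbb H$ this function is holomorphic, satisfies H3, and tends to $f_\infty$ at infinity. On the band, $\omega^2|\varphi(\omega)|=(b-a)f_\infty/4$.

For $\omega$ in the open first quadrant, $s=1/\zeta(\omega^2)$ satisfies $|s|<1$ and $\operatorname{Im}s<0$. Since $c>r$,
$$\operatorname{Im}\frac{f_\infty}{\varphi(\omega)}=\operatorname{Im}\Big(1+\frac{2c}rs+s^2\Big)=2\operatorname{Im}s\,\Big(\frac cr+\operatorname{Re}s\Big)<0 .$$
So $\operatorname{Im}\varphi>0$ there. For $\eta>0$, the function $g(\omega)=\varphi(\omega+i\eta)-f_\infty$ is therefore bounded on $\overline{\mathbb H}$, and $gI$ satisfies C1 and C2.

Let $\Omega$ be a large ball, put $N=|\Omega\setminus B|$, and take $\chi=(g/N)I$ in the cloak. For large $N$ we have $\operatorname{Re}\varepsilon\ge\frac12 I$, so C4 holds with $\delta=\frac12$. The field $E(\infty)$ does not depend on $N$, and $E(\infty)-E_0\in L^2$. Hence (9) gives
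$$\|E(\omega)-E(\infty)\|_2\le\frac{2\sup|g|}{N}\,\|E(\infty)\|_{L^2(\Omega\setminus B)}=O(N^{-1/2}).$$
In particular $\|E(\omega)-E_0\|_2=O(1)$. By (6) and the Cauchy–Schwarz inequality, uniformly in $\omega$,
$$f(\omega)-f_\infty=\kappa\int_B\big(E(\omega)-E(\infty)\big)\cdot\overline{E_0}+\frac{g(\omega)}N\int_{\Omega\setminus B}E(\omega)\cdot\overline{E_0}=g(\omega)+O(N^{-1/2}).$$
Letting $N\to\infty$ and then $\eta\downarrow0$ makes $f$ tend to $\varphi$ uniformly on the band. ∎
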